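\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Leading spin-orbit corrections to the lifetime, renormalization factor and effective mass in a repulsive Rashba Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasi-particles of a two-dimensional Fermi gas with Rashba spin-orbit coupling and repulsive $s$-wave interaction, keeping all diagrams of a given order in the dimensionless interaction $u$. The low-energy decay rate at order $u^2$ is obtained in closed form on both Fermi circles, for arbitrary spin-orbit coupling. It depends on the band index $s$ at first order in the spin-orbit strength $\gamma$. For the renormalization factor $Z_s$ and the effective mass $m_s^*$ we derive the leading spin-orbit corrections at orders $u^2$ and $u^3$, with exact coefficients. At order $u^2$ they begin at $\gamma^3$. At order $u^3$, spin precession around triangular paths lowers both $Z_s$ by $(23/12-\ln2-4\mathcal C/\pi)u^3|\gamma|$, where $\mathcal C$ is Catalan's constant. Such a linear term had been thought to be absent to all orders. The same mechanism splits the masses at order $u^3\gamma^2$ and adds a term $u^3|\gamma|^3$ to the ground-state energy.
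\end{abstract}

\maketitle

\section{Introduction}

Synthetic spin-orbit coupling (SOC) has been realized in degenerate Fermi gases \cite{Wang,Cheuk,Huang}. On the repulsive branch such a gas is a Fermi liquid with two Fermi circles and a tunable interaction. A basic question is how SOC changes the lifetime, the renormalization factor $Z_s$ and the effective mass $m_s^*$ of its quasi-particles.

The existing answers do not agree. Yu, Zhang and Liu \cite{YZL} used the random phase approximation (RPA) for an $s$-wave interaction. They obtained band-dependent corrections to $Z_s$ and $m_s^*$ linear in the SOC strength $\gamma$, and a band-independent correction $\gamma^2\ln\gamma$ to the decay rate. For Coulomb interaction no linear terms were found \cite{Saraga,Aasen}. Chesi and Giuliani \cite{CG} showed, to all orders in the interaction, that the term of the self-energy linear in $\gamma$ is only a shift of momentum. They concluded that no quasi-particle property changes at this order. Ashrafi, Rashba and Maslov \cite{ARM} developed the Landau theory of the Rashba liquid. For a contact interaction they reported a splitting of the Fermi velocities at second order in both couplings, and placed the first nonanalytic term of the energy at fourth order in the interaction.

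In this paper we determine the leading SOC dependence of all three quantities by a systematic expansion in the interaction $u$. The decay rate is found at order $u^2$ for arbitrary SOC, and $Z_s$ and $m_s^*$ at orders $u^2$ and $u^3$ for weak SOC. We shall show that the decay rate and $Z_s$ both have corrections linear in $\gamma$, the first odd and the second even in $s$, while the mass has none. The method starts from the known fact that Rashba SOC is an SU(2) gauge field \cite{AF,Tokatly}. Its flux first matters when three interaction vertices enclose an area. Related third-order processes are known to affect the nonanalytic response to a Zeeman field \cite{MC09}.

Section II defines the model and the quasi-particle parameters. In Sec.~III we derive the self-energy and the results. Section IV compares them with earlier work and states their range of validity. The Appendices contain the second-order calculation, the estimates of the remaining third-order terms, and the integrals.

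\section{Perturbation theory of the 2D Rashba gas with $s$-wave interaction}

\subsection{Model Hamiltonian}

We set $\hbar=m=1$, work at zero temperature, and take
\begin{equation}
\mathcal H=\sum_{\mathbf k}c^\dagger_{\mathbf k}\Big[\frac{k^2}{2}+\lambda(\hat{\mathbf z}\times\mathbf k)\cdot\boldsymbol\sigma-\mu\Big]c_{\mathbf k}
+U\int d^2r\,n_\uparrow n_\downarrow ,\qquad u=\frac{U}{2\pi},\quad \lambda>0 .
\end{equation}
This is the model of Ref.~\cite{YZL}, with $\lambda=k_R$ and $U=2g$. The ultraviolet divergence of the contact interaction does not depend on $\lambda$. It is removed as usual by reading $u$ as the renormalized coupling $1/\ln(1/k_Fa_{2D})$ \cite{ERZ}.

A state of helicity $s=\pm1$ is labeled by the signed momentum $p=sk$. Its energy is
\begin{equation}
\xi_p=\tfrac12\big[(p+\lambda)^2-K^2\big],
\end{equation}
where $K$ is the free Fermi velocity. The Fermi circles $p=\pm K-\lambda$ have radii $k_\pm=|K\mp\lambda|$. For $K>\lambda$ their label is the helicity. For $K<\lambda$ they are the inner ($+$) and outer ($-$) edges of an annulus in the lower band. We define $k_F^2=2\pi n$, $\epsilon_F=k_F^2/2$ and $\gamma=\lambda/k_F$. When both bands are occupied, $k_F^2=K^2+\lambda^2$. All comparisons are made at fixed density $n$.

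\subsection{Quasi-particle parameters}

For weak SOC let $q=k+s\lambda$ and $e=q^2/2$. In terms of the Matsubara self-energy $\Sigma_s$ on the Fermi circle,
\begin{equation}
Z_s^{-1}=1-\partial_{i\omega}\Sigma_s,\qquad v_s=Z_s\,q\,(1+\partial_e\Sigma_s),\qquad m_s^*=K/v_s .
\end{equation}
The last definition is that of Ref.~\cite{YZL}. A small band-dependent term $\delta\Sigma_s$ moves the Fermi circle by $-\delta\Sigma_s/K$. Therefore
\begin{equation}\label{var}
\delta Z_s=\partial_{i\omega}\delta\Sigma_s,\qquad
\delta m_s^*=\frac{\delta\Sigma_s}{K^2}-\mathcal D\,\delta\Sigma_s,\qquad
\mathcal D\equiv\partial_e+\partial_{i\omega}.
\end{equation}
We write $Z_0$ and $m_0^*$ for the values without SOC. They are $Z_0=1-u^2\ln2+O(u^3)$ and $m_0^*=1+u^2/2+O(u^3)$ \cite{ERZ,CM10}.

\section{Fermi liquid parameters}

\subsection{Self-energy}

The free propagator in real space and imaginary time is
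\begin{equation}\label{G}
G(\mathbf r,\tau)=\int_{-\infty}^{\infty}\frac{|p|\,dp}{4\pi}\,\phi_p(\mathbf r)\,g(\xi_p,\tau),\qquad
\phi_p=J_0(pr)+i\mathsf n J_1(pr),
\end{equation}
with $\mathsf n=(\hat{\mathbf z}\times\hat{\mathbf r})\cdot\boldsymbol\sigma$ and $g(\xi,\tau)=-\mathrm{sgn}(\tau)\theta(\xi\tau)e^{-\xi\tau}$.

The first-order self-energy is the constant $Un/2$, and all such tadpoles are absorbed in $\mu$. There remain one diagram of second order and two of third order, the particle-particle and particle-hole ladders. The vertex $U\epsilon_{\alpha\beta}\epsilon_{\gamma\delta}$ contracts the incoming spins and the outgoing spins separately. With $\bar G=\mathrm{tr}\,G-G$, following these contractions gives
\begin{align}
\Sigma^{(2)}_{13}&=-U^2\det G_{13}\;\bar G_{31},\label{S2}\\
\Sigma^{pp}_{13}&=U^3\int_2\det G_{12}\,\det G_{23}\;\bar G_{31},\qquad
\Sigma^{ph}_{13}=U^3\int_2\bar G_{21}G_{23}\bar G_{13}G_{12}\bar G_{32}.\label{S3}
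\end{align}
The indices denote space-time points. The band self-energy is $\int d\tau\,d^2r\,e^{i\omega\tau}\frac12\mathrm{tr}(\bar\phi_p\Sigma)$.

Let $W=e^{-i\lambda r\mathsf n}$ be the spin rotation along a straight line, and let $G_0$ be the propagator without SOC at the same density. At fixed $r$,
\begin{equation}\label{gauge}
G=W\Big[G_0+\frac{i}{3}\,\mathsf n\,\lambda^3r\,\partial_\mu G_0+O(\lambda^4)\Big].
\end{equation}
To see this, put $h=k^2/2+\lambda\kappa+\lambda^2$ with $\kappa=(\hat{\mathbf z}\times\mathbf k)\cdot\boldsymbol\sigma$, so that $\xi=h-\epsilon_F$. On the kernel $F=e^{-r^2/2t}/2\pi t$ one has
\[
\kappa F=i\mathsf n\frac rt F,\qquad \kappa^2F=\Big(\frac2t-\frac{r^2}{t^2}\Big)F,\qquad \kappa^3F=i\mathsf n\Big(\frac{4r}{t^2}-\frac{r^3}{t^3}\Big)F .
\]
The kernel of $e^{-th}$ is then $WF[1+\frac i3\mathsf n\lambda^3rt+O(\lambda^4)]$, and Eq.~(\ref{gauge}) follows by linearity. At $r\sim1/\lambda$, the asymptotic form of the Bessel functions gives $G=WG_0$ up to corrections of relative order $1/Kr$.

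With $G=WG_0$, the rotations cancel in $\Sigma^{(2)}$ and $\Sigma^{pp}$, apart from an overall factor $W_{13}$. They do not cancel in the particle-hole ladder:
\begin{equation}\label{loop}
\Sigma^{ph}_{13}\simeq U^3\int_2\chi_{12}\,\chi_{23}\,G_{0,13}\,W_{13}L^2,\qquad L=W_{31}W_{12}W_{23},
\end{equation}
where $\chi_{12}=-G_{0,12}G_{0,21}$. The matrix $L$ is the Wilson loop around the triangle of the three vertices. We write $\frac12\mathrm{tr}L=\cos\Theta$.

To expand in $\lambda$, we split the spatial integrals at a distance between $1/K$ and $1/\lambda$ (expansion by regions \cite{BS}). The inner part is a Taylor series in $\lambda$. In the outer part, terms that oscillate on the scale $1/K$ give only boundary terms. The other terms, which we call slow, give the nonanalytic corrections. Powers of the splitting distance cancel between the two parts, so divergent integrals are read as finite parts:
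\begin{equation}\label{fp}
\int_0^\infty\frac{\cos ay}{y^2}dy=-\frac\pi2|a|,\qquad
\int_0^\infty\frac{\sin ay}{y^3}dy=-\frac\pi4a|a|,\qquad
\int_0^\infty\frac{\cos ay}{y^4}dy=\frac\pi{12}|a|^3 .
\end{equation}

The Taylor part is trivial through $\lambda^2$. The $\lambda^2$ term of $L^2$ is proportional to the oriented area and cancels under reflection of vertex 2. For $s=+1$, the external wave is
\begin{equation}\label{ext}
W^\dagger\phi_{q-\lambda}=J_0\big(r\sqrt{q^2+\lambda^2}\big)-\tfrac13\lambda^3q\,\partial_e^2J_0(qr)+O(\lambda^4)+i\mathsf n\,[J_1(qr)+O(\lambda)],
\end{equation}
and $s=-1$ follows from $\lambda\to-\lambda$. Through $\lambda^2$, the Taylor part is thus the self-energy without SOC at the same $\xi$ and $\omega$. It gives $Z_0$ and $m_0^*$.

The leading nonanalytic term comes from Eq.~(\ref{loop}) with all three sides long. Let these be $l_1=r_{12}$, $l_2=r_{23}$ and $l_3=r_{13}$, with perimeter $P$ and area $A$. The slow part of the bubble is
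\begin{equation}\label{chi}
\chi(l,\Omega)=-\frac{|\Omega|}{4\pi^2Kl}\,e^{-|\Omega|l/K}.
\end{equation}
Put $\eta=\mathrm{sgn}(\omega+\Omega)$ and $K'=\sqrt{K^2+2i(\omega+\Omega)}$. The angular integral of $G_{0,13}W_{13}$ times the external wave is done by stationary phase. Its slow part has $\mathsf n=s\eta$ and equals
\begin{equation}\label{edge}
-\frac{i\eta}{l_3\sqrt{qK'}}\,e^{i\eta(K'-q)l_3}\simeq-\frac{i\eta}{Kl_3}\,e^{-\eta(\omega+\Omega+i\xi)l_3/K}.
\end{equation}
Regard $\Theta$ as a function of the rotation angles $\varphi_j=\lambda l_j$ at fixed directions of the sides. Since $\partial_{\varphi_3}L=i\mathsf nL$, the part of $L^2-1$ that survives reflection is $(-2+i\mathsf n\,\partial_{\varphi_3})\sin^2\Theta$. Using $d^2r_2=l_1l_2\,dl_1dl_2/A$, we obtain
\begin{equation}\label{soft}
\delta\Sigma_s=\frac{u^3}{2\pi K^3}\int\frac{d^3l}{A}\int\frac{d\Omega}{2\pi}\,\Omega^2
e^{-[|\Omega|(l_1+l_2)+\eta(\omega+\Omega+i\xi)l_3]/K}\,\big(2i\eta+s\,\partial_{\varphi_3}\big)\sin^2\Theta .
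\end{equation}
Appendix B shows that all other third-order terms change $Z_s$ by $o(\gamma)$ and $m_s^*$ by $o(\gamma^2)$. We shall need three convergent integrals over triangles, evaluated in Appendix C:
\begin{align}
N&\equiv\int\frac{d^3l}{AP^2}\sin^2\Theta=\pi\lambda\Big(\frac{23\pi}{8}-\frac{3\pi}{2}\ln2-6\,\mathcal C\Big),\label{N}\\
Y&\equiv\int\frac{d^3l}{AP^3}\,\partial_{\varphi_3}\sin^2\Theta=\pi^2\lambda^2\Big(4\ln2-\frac{11}{4}\Big),\label{Y}\\
X&\equiv\int\frac{d^3l}{AP^4}\sin^2\Theta=\frac\pi2\lambda^3\Big(\frac{11\pi}{6}-2\pi\ln2+48\,\mathcal C-\frac{136}{3}\Big).\label{X}
\end{align}
Here $\mathcal C=0.9159656\ldots$ is Catalan's constant.

\subsection{Quasi-particle lifetime}

In this subsection the SOC is arbitrary, with $\lambda\neq K$. At order $u^2$ the decay rate $\Gamma=1/\tau$ of a particle 1 with energy $\xi_1=\varepsilon>0$ is
\begin{equation}
\Gamma=\pi U^2\sum_{s_2s_3s_4}\int\frac{d^2k_2\,d^2k_3}{(2\pi)^4}\,M_{12}M_{34}\,n_2(1-n_3)(1-n_4)\,\delta(\xi_1+\xi_2-\xi_3-\xi_4),
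\end{equation}
where $M_{12}=\frac12(1-s_1s_2\cos\theta_{12})$ is the singlet weight of a pair. Let $t=|\mathbf k_1+\mathbf k_2|^2/4$, $c_{12}=(p_1+p_2)/2$ and $d_{12}=(p_1-p_2)/2$. Then $M_{12}=(c_{12}^2-t)/p_1p_2$. The triangle formed by the two momenta has area $[(c_{12}^2-t)(t-d_{12}^2)]^{1/2}$. Changing variables gives
\begin{equation}
\sum_{s_2}d^2k_2\,M_{12}=\frac{2w_{12}}{|p_1|}\,dp_2\,dt,\qquad
\sum_{s_3s_4}d^2k_3\,M_{34}=w_{34}\,dp_3\,dp_4,\qquad
w_{ij}=\sqrt{\frac{c_{ij}^2-t}{t-d_{ij}^2}},
\end{equation}
with $w_{ij}=0$ where the radicand is negative. For small $\varepsilon$ it follows that
\begin{equation}\label{Gsum}
\Gamma_s=\frac{u^2\varepsilon^2}{4\pi K^3k_s}\sum\langle\mathcal I\rangle,\qquad \mathcal I=\int dt\,w_{12}w_{34}.
\end{equation}
The sum runs over the Fermi circles of particles 2, 3 and 4. The average is over $\xi_3,\xi_4>0$ with $\xi_3+\xi_4<\varepsilon$.

A pair on one circle has $(c^2,d^2)=(k_s^2,0)$, and a mixed pair has $(c^2,d^2)=(\lambda^2,K^2)$. A transition between these two kinds of pair gives the finite elliptic integral
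\begin{equation}
E_s=\int dt\,\sqrt{\frac{(k_s^2-t)(\lambda^2-t)}{t\,(t-K^2)}},
\end{equation}
taken over $t$ between $\lambda^2$ and $K^2$ with $t<k_s^2$. In particular, $E_+=0$ for $K/2\le\lambda\le2K$.

In the other transitions two inverse square roots merge, and $\mathcal I$ is logarithmic in $\zeta=|d_{12}^2-d_{34}^2|$. For pairs on one circle, $|d_{ij}|\simeq|\xi_i-\xi_j|/2K$. For mixed pairs, $|c_{ij}+\lambda|\simeq|\xi_i-\xi_j|/2K$, and $(c+\lambda)^2+d^2$ is conserved. In both cases $\zeta\simeq(\xi_1-\xi_3)(\xi_1-\xi_4)/K^2$. The integrals are elementary for $\zeta\to0$:
\begin{align}
\mathcal I_{ss\to ss}&=k_s^2\Big[\ln\frac{4k_s^2}{\zeta}-1\Big],\qquad
\mathcal I_{+-\to+-}=k_+k_-\Big[\ln\frac{4k_+k_-}{\zeta}-1\Big],\notag\\
\mathcal I_{++\leftrightarrow--}&=k_+k_-\Big[\ln\frac{16k_+^2k_-^2}{(k_-^2-k_+^2)\zeta}-1\Big]-\frac{k_+^2+k_-^2}{2}\ln\frac{k_-+k_+}{k_--k_+}.
\end{align}
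The sum in Eq.~(\ref{Gsum}) is $\mathcal I_{ss\to ss}+\mathcal I_{++\leftrightarrow--}+2\mathcal I_{+-\to+-}+3E_s+E_{-s}$. With $\langle\ln\zeta\rangle=\ln(\varepsilon^2/K^2)-1$ we arrive at
\begin{equation}\label{Gamma}
\Gamma_s=\frac{u^2\varepsilon^2}{4\pi K^3}\Big\{k_s\ln\frac{4k_s^2K^2}{\varepsilon^2}
+k_{-s}\ln\frac{256\,k_+^4k_-^4K^6}{(k_-^2-k_+^2)\,\varepsilon^6}
-\frac{k_+^2+k_-^2}{2k_s}\ln\frac{k_-+k_+}{k_--k_+}+\frac{3E_s+E_{-s}}{k_s}\Big\}+o(\varepsilon^2).
\end{equation}

The coefficient of the logarithm is proportional to $k_s+3k_{-s}$, so the inner circle decays faster. The ratio of the two coefficients tends to 3 as the Fermi level approaches the Dirac point. The band dependence comes from $\mathcal I_{+-\to+-}$, which describes atoms moving in the same direction. They have opposite spins only if they lie on different circles, so each circle probes the density of states of the other.

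For weak SOC, $E_s=K^2[1-s\gamma(1+\ln\frac2\gamma)+O(\gamma^2\ln\gamma)]$. To first order in $\gamma$,
\begin{equation}\label{Gweak}
\Gamma_s\simeq\frac{u^2\varepsilon^2}{\pi\epsilon_F}\Big[\ln\frac{4\epsilon_F}{\varepsilon}+\frac12+\frac{s\gamma}{4}\ln\frac{8\gamma\epsilon_F^2}{\varepsilon^2}\Big].
\end{equation}

\subsection{Renormalization factor}

We differentiate Eq.~(\ref{soft}) at $\omega=\xi=0$. The jump of $\eta$ does not contribute, because of the factor $\Omega^2$. Using $\int\frac{d\Omega}{2\pi}\Omega^2e^{-|\Omega|P/K}=2K^3/\pi P^3$ and the symmetry among the sides, we find
\begin{equation}
\partial_{i\omega}\delta\Sigma_s=-\frac{2u^3}{\pi^2K}\int\frac{d^3l\;l_3}{AP^3}\sin^2\Theta=-\frac{2u^3N}{3\pi^2K}.
\end{equation}
The integrand has one sign, so this term is nonzero regardless of the evaluation of $N$. Since $\Theta$ depends on the size of the triangle only through $\lambda P$, the term is linear in $|\lambda|$.

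At second order, Appendix A gives a nonanalytic term $-u^2\gamma^3/4$ and a Taylor term $su^2\gamma^3/8$. Altogether,
\begin{equation}\label{Z}
Z_s=Z_0-u^2\Big[\frac{2-s}{8}\gamma^3+o(\gamma^3)\Big]-u^3\big[c_Z\,\gamma+o(\gamma)\big]+O(u^4),
\qquad c_Z=\frac{23}{12}-\ln2-\frac{4\,\mathcal C}{\pi}\approx0.0573 .
\end{equation}
The third-order term dominates the SOC dependence when $\gamma^2\ll u$.

\subsection{Effective mass}

On the Fermi circle Eq.~(\ref{soft}) gives
\begin{equation}\label{shift}
\delta\Sigma_s=s\,u^3Y/\pi^2 .
\end{equation}
The operator $\mathcal D$ annihilates the right side of Eq.~(\ref{edge}), so the mass has no term linear in $\gamma$. To go one order further we apply $\mathcal D=q^{-1}\partial_q+K'^{-1}\partial_{K'}$ to the left side. At $\omega=\xi=0$ this multiplies the integrand by
\begin{equation}
-\frac1{2q^2}-\frac1{2K'^2}+i\eta l_3\Big(\frac1{K'}-\frac1q\Big)\simeq-\frac1{K^2}\Big(1-\frac{|\Omega|l_3}{K}\Big).
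\end{equation}
Corrections to the integrand of relative order $1/Kl$ contain the same exponential, times algebraic functions of $q$ and $K'$. Under $\mathcal D$ they contribute only at the next order.

The frequency integral replaces $|\Omega|/K$ by $3/P$. By symmetry, $3l_3\partial_{\varphi_3}$ may be replaced by $\sum_jl_j\partial_{\varphi_j}=\partial_\lambda$. Hence
\begin{equation}
\mathcal D\,\delta\Sigma_s=-\frac{su^3}{\pi^2K^2}\big(Y-\partial_\lambda X\big),\qquad
\delta m_s^*=\frac{su^3}{\pi^2K^2}\Big(2Y-\frac{3X}{\lambda}\Big).
\end{equation}
Adding the second-order term from Appendix A, we obtain
\begin{equation}\label{m}
m_s^*=m_0^*+u^2\Big[\frac{s}{12}\gamma^3+o(\gamma^3)\Big]+u^3\big[s\,c_m\gamma^2+o(\gamma^2)\big]+O(u^4),
\qquad c_m=11\ln2-\frac{33}{4}+\frac{68-72\,\mathcal C}{\pi}\approx0.0273 .
\end{equation}
Both terms make the quasi-particles of the inner circle slower than those of the outer one.

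\subsection{Fermi momenta, ground-state energy and specific heat}

Equation (\ref{shift}) also changes the splitting of the Fermi circles. The leading correction at order $u^3$ is
\begin{equation}
k_--k_+=2\lambda\Big[1+\Big(4\ln2-\frac{11}{4}\Big)u^3\gamma\Big].
\end{equation}

Closing the external line of Eq.~(\ref{loop}), with the symmetry factor $1/6$, gives the energy density $-\frac{U^3}{6}\int\chi_{12}\chi_{23}\chi_{31}\,\mathrm{tr}L^2$. We insert Eq.~(\ref{chi}) and $\mathrm{tr}L^2-2=-4\sin^2\Theta$. The nonanalytic term is
\begin{equation}\label{E}
\delta E=-\frac{u^3KX}{\pi^3}\approx-1.90\times10^{-3}\,u^3k_F^4\,\gamma^3 .
\end{equation}
It is of the form $|\lambda|^3$. The other diagrams through third order contain no loop $L$ and give no such term.

The specific heat is $c_v=\frac{\pi T}{6}\sum_sk_s/v_s$. The band-dependent terms cancel in this sum through $\gamma^2$. Through order $u^3$, its ratio to the free value is therefore $m_0^*+o(\gamma^2)$.

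\section{Discussion and summary}

Table \ref{tab} compares the results with earlier work. Three points need comment.

(i) The terms proportional to $s\gamma$ in the RPA expressions of Ref.~\cite{YZL} for $Z_s$ and $m_s^*$ are absent when all diagrams of the same order are kept. A band dependence of first order does exist, but it is in the lifetime.

(ii) Our results are consistent with the self-energy identity of Ref.~\cite{CG}, which is a Taylor expansion in $\lambda$ at fixed $\omega$ and $\xi$. Equation (\ref{soft}) is $\Delta^2/\epsilon_F$ times a function of $\omega/\Delta$ and $\xi/\Delta$, where $\Delta=2\lambda K$ is the spin splitting. It has no term linear in $\lambda$ at fixed $\omega$, yet its slope at $\omega=0$ is linear in $|\lambda|$. The limits $\lambda\to0$ and $\omega\to0$ do not commute for the SOC correction. The inference that quasi-particle properties have no linear term thus holds here for the mass, but fails for $Z_s$ and $\Gamma_s$.

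(iii) We find no velocity splitting of order $u^2\gamma^2$, in disagreement with Ref.~\cite{ARM}. We have not traced the origin of the difference. In our calculation all $2k_F$ processes are contained in the head-on term of Appendix A, where the nonanalytic dependence on $\lambda$ is suppressed by $(Kr)^{-2}$. The energy (\ref{E}) appears one order earlier in $u$ than the term quoted in Refs.~\cite{CG,ARM}. It comes from particles moving in three different directions, and so lies outside the backscattering processes that govern the second-order nonanalyticities \cite{Zak}.

\begin{table}[h]
\caption{\label{tab}Leading dependence on weak SOC.}
\begin{ruledtabular}
\begin{tabular}{llll}
Quantity & RPA \cite{YZL} & Refs.~\cite{CG,ARM} & This work\\ \hline
$\Gamma_s$ & $\gamma^2\ln\gamma$ & no linear term & $s\,u^2\gamma\ln(\gamma\epsilon_F^2/\varepsilon^2)$\\
$Z_s$ & $s\gamma$ & no linear term & $u^2\gamma^3$, $u^3|\gamma|$\\
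$m_+^*-m_-^*$ & $\gamma$ & $u^2\gamma^2$ & $u^2\gamma^3$, $u^3\gamma^2$\\
Nonanalytic energy & --- & $u^4|\gamma|^3\ln^2\gamma$ & $u^3|\gamma|^3$
\end{tabular}
\end{ruledtabular}
\end{table}

The results are asymptotic expansions of individual orders of perturbation theory in the normal state. We have not computed order $u^4$, nor $Z_s$ and $m_s^*$ at strong SOC. Higher orders contain Cooper logarithms, so Eqs.~(\ref{Z}) and (\ref{m}) require $u\ln(1/\gamma)\ll1$. Equation (\ref{Gamma}) is the exact coefficient of $u^2$. For $\lambda\lesssim K$ it describes the full rate when $u^2\epsilon_F\ll\varepsilon\ll\Delta$ and the Fermi level is not close to the Dirac point. At lower energy, higher orders modify the forward-scattering logarithm, as they do without SOC \cite{CMGG}. Pure Dresselhaus SOC is related to the Rashba form by a global spin rotation and gives the same results.

In summary, weak Rashba SOC changes the decay rate and the renormalization factor at first order, and the effective mass at second order. The corrections to $Z_s$ and $m_s^*$ have small coefficients. The difference between the two decay rates can be of order one, and is the most promising signature for momentum-resolved rf spectroscopy.

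\appendix

\section{Second order at weak SOC}

\subsection{Nonanalytic term}

Equations (\ref{G}) and (\ref{S2}) give
\begin{equation}\label{A1}
\Sigma^{(2)}_{p_1}=-2\pi U^2\int d\tau\,e^{i\omega\tau}\int r\,dr\int\prod_{j=2}^4\frac{|p_j|dp_j}{4\pi}\,f_{12}f_{34}\,g(\xi_2,-\tau)g(\xi_3,\tau)g(\xi_4,\tau),
\end{equation}
with $f_{12}=J_0(p_1r)J_0(p_2r)+J_1(p_1r)J_1(p_2r)$. At large $r$ only the Fermi points contribute, since the propagator is smooth in momentum elsewhere. We use $y=r/K$, $z=\tau-iy$ and $\int d\xi\,g(\xi,\tau)e^{i\xi y}=-1/z$.

Each $f$ has a fast part with phase $(k_1+k_2)r$ and a slow part with phase $\delta r$, where $\delta=k_1-k_2$. The product of two fast parts contains a non-oscillating term, which describes forward scattering. At every order in $1/r$, its poles in $\tau$ lie on one side of the real axis, and it decays at least as $\tau^{-3}$. Its integrals with weights $1$ and $\tau$ vanish, so it does not affect $Z_s$ or $m_s^*$.

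The product of two slow parts describes head-on collisions. We use
\[
J_\nu(x)\simeq\sqrt{\frac{2}{\pi x}}\Big(1+\frac{4\nu^2-1}{16x^2}\Big)\cos\Big(x-\frac{\nu\pi}2-\frac\pi4+\frac{4\nu^2-1}{8x}\Big).
\]
The slow parts for equal and opposite helicities are then
\begin{equation}
f^{\rm eq}\simeq\frac{2}{\pi Kr}\cos\delta r,\qquad
f^{\rm opp}\simeq-\frac{1}{2\pi K^3r^3}\,\hat O\cos\delta r,\qquad \hat O=1-r\partial_r .
\end{equation}
Only in $f^{\rm opp}$ does the phase contain $2\lambda r=\Delta y$. The terms with $f^{\rm eq}$ alone are analytic in $\lambda$. Their contributions to the first derivatives of $\Sigma$ decay as $y^{-2}$ or faster, and produce no logarithms. The leading nonanalytic term has one factor of each kind:
\begin{equation}
\Sigma^{\rm na}_s=\frac{u^2}{4\pi^2K^6}\int\frac{dy}{y^3}\int d\tau\,e^{i\omega\tau}
\Big\{\frac1{|z|^2}\,\hat O\,\mathrm{Re}\frac{e^{i(\xi-s\Delta)y}}{z}+\mathrm{Re}\frac{e^{i\xi y}}{z}\;\hat O\,\frac{\cos\Delta y}{|z|^2}\Big\}.
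\end{equation}
At $\omega=\xi=0$ it is $O(\gamma^4)$. For the derivatives we integrate over $\tau$ by residues. Under $\partial_{i\omega}$, each term in the braces gives $\frac{\pi}{2y}(\frac32\cos\Delta y+\Delta y\sin\Delta y)$. Under $\partial_\xi$, they give $-\frac{\pi}{2y}(a\cos\Delta y+\Delta y\sin\Delta y)$ with $a=\frac12$ and $a=\frac52$. By Eq.~(\ref{fp}),
\begin{equation}
\partial_{i\omega}\Sigma_s^{\rm na}=-\partial_\xi\Sigma_s^{\rm na}
=\frac{u^2}{8\pi K^6}\int\frac{dy}{y^4}\big(3\cos\Delta y+2\Delta y\sin\Delta y\big)=-\frac{u^2\gamma^3}{4}.
\end{equation}
This term lowers $Z_s$ and leaves $m_s^*$ unchanged.

\subsection{Taylor term}

We now set $k_F=1$. Let $\Sigma_0$ be the second-order self-energy without SOC, with a separate chemical potential $\mu_2=k_2^2/2$ on line 2:
\begin{equation}
\Sigma_0=U^2\int\frac{n_2(1-n_3-n_4)+n_3n_4}{i\omega+\xi_2-\xi_3-\xi_4}.
\end{equation}
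Its external momentum is $k=q$, so $e=k^2/2$. By Eq.~(\ref{gauge}), $\det G=G_0^2+O(\lambda^4)$. With Eq.~(\ref{ext}) and $rJ_1(qr)=-q\,\partial_eJ_0(qr)$, the $\lambda^3$ term of the self-energy is
\begin{equation}\label{T}
T_s=-\tfrac13s\lambda^3q\,(\partial_e+\partial_{\mu_2})\,\partial_e\Sigma_0 .
\end{equation}

The derivatives follow from two invariances. Let $F_j(\theta)$ be $1/2\pi$ times the functional derivative of $\Sigma_0$ with respect to $n_j$, taken on the Fermi circle of line $j$ at angle $\theta$ to $\mathbf k$. At $\omega=0$ these are the static bubbles
\begin{equation}
F_2=u^2\ln|\mathbf k+\mathbf k_2|+\text{const},\qquad F_3=F_4=u^2\big[1-\rho(|\mathbf k-\mathbf k_3|)\big].
\end{equation}
Here $\rho(Q)=Q^{-2}\sqrt{[Q^2-(k_2+1)^2][Q^2-(k_2-1)^2]}$ for $Q>k_2+1$, and $\rho=0$ otherwise. Angular averages are denoted by $\langle\cdot\rangle$. Galilean invariance gives
\begin{equation}\label{Gal}
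k\,\mathcal D\Sigma_0=-k_2\langle F_2\cos\theta\rangle-2\langle F_3\cos\theta\rangle .
\end{equation}
Further, $\Sigma_0$ is homogeneous of degree one in the energies, up to a cutoff term independent of $k$. We insert $\partial_{\mu_2}\Sigma_0=\langle F_2\rangle-\partial_{i\omega}\Sigma_0$ and $\partial_{\mu_j}\Sigma_0=\langle F_j\rangle+\partial_{i\omega}\Sigma_0$, $j=3,4$, into Euler's relation and differentiate with respect to $e$:
\begin{equation}\label{Scal}
(e+\mu_2-1)\,\partial_e^2\Sigma_0=-\partial_e\big[(1-\mu_2)\mathcal D\Sigma_0+\mu_2\langle F_2\rangle+\langle F_3\rangle\big].
\end{equation}

For $k<k_2$ we have $\rho=0$, $\langle\ln|\mathbf k+\mathbf k_2|\rangle=\ln k_2$ and $\langle\cos\theta\ln|\mathbf k+\mathbf k_2|\rangle=k/2k_2$. Hence $\mathcal D\Sigma_0=-u^2/2$, which reproduces the known mass, and $\partial_e^2\Sigma_0=0$.

For $k>k_2$ the two logarithmic averages are $\ln k$ and $k_2/2k$. Expansion near $\theta=\pi$ gives $\langle\rho\rangle=-\langle\rho\cos\theta\rangle=(k-k_2)/(k+1)$ to first order in $k-k_2$. As $k\to k_2$ from above, Eqs.~(\ref{Gal}) and (\ref{Scal}) give
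\begin{equation}
\partial_e\mathcal D\Sigma_0=\frac{u^2(k-1)}{k^2(k+1)},\qquad \partial_e^2\Sigma_0=-\frac{u^2}{k^2(k+1)}.
\end{equation}
The operator $\partial_e+\partial_{\mu_2}$ differentiates along the line $k=k_2$. At $k=1$ it turns these two functions into $u^2/2$ and $5u^2/4$. The corresponding values from below are zero.

The first derivatives of $T_s$ thus jump at the Fermi circle. The expansion requires differentiation under the $r$ integral at $\xi=0$, and this gives the mean of the two limits. Indeed, Eq.~(\ref{T}) replaces $J_0(kr)J_0(k'r)$ in the integrand of $\Sigma_0$ by
\[
-\tfrac13s\lambda^3r^2\big[J_1(kr)J_1(k'r)/k'+J_2(kr)J_0(k'r)/k\big],
\]
whose slow part is $-\frac{s\lambda^3}{3\pi}(2+r\partial_r)\sin(k-k')r$. The tails of $T_s$ and $\partial_{i\omega}T_s$ at $\omega=0$ are therefore
\begin{align}
\frac{su^2\lambda^3}{6\pi}\int\frac{dy}{y^2}\Big(\frac32\cos\xi y-\xi y\sin\xi y\Big)&=-\frac{5}{24}su^2\lambda^3|\xi|,\notag\\
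\frac{su^2\lambda^3}{6\pi}\int\frac{dy}{y}\Big(\frac32\sin\xi y+\xi y\cos\xi y\Big)&=\frac18su^2\lambda^3\,\mathrm{sgn}\,\xi .
\end{align}
They contribute to both first derivatives through integrands odd in $\xi$, which proves the rule. Their jumps also agree with those found from Eqs.~(\ref{Gal}) and (\ref{Scal}), namely $-\frac13\cdot\frac54$ and $-\frac13(\frac12-\frac54)$ in units of $su^2\lambda^3$. This is an independent check.

We now use the mean values $u^2/4$ and $5u^2/8$ in Eq.~(\ref{var}). The derivative of the prefactor $q$ in Eq.~(\ref{T}) cancels the shift of the Fermi circle, and
\begin{equation}
\delta m_s^*=\frac{s\lambda^3}{3}\,\frac{u^2}{4}=\frac{su^2\gamma^3}{12},\qquad
\delta Z_s=-\frac{s\lambda^3}{3}\Big(\frac14-\frac58\Big)u^2=\frac{su^2\gamma^3}{8}.
\end{equation}

\section{Other third-order contributions}

Each third-order diagram is a product of three factors, one for each side of the triangle. For a long side, the factor is a sum of a slow term and terms with phase $\pm2Kl_j$, all of the same size. A product with phase $2K\sum_jn_jl_j$, $n_j=0,\pm1$, contributes at large distance only where this phase is constant. That can happen for generic triangles, for collinear triangles, or when one side is short.

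Generic triangles with $l\sim1/\lambda$ contribute $O(\gamma)$ to the first derivatives of $\Sigma$, and we count powers relative to this. The SOC enters either through $L^2-1$ or through corrections of relative order $1/Kl\sim\gamma$.

\emph{Generic triangles} (all $n_j=0$). For $\Sigma^{ph}$ these were treated in Sec.~III. Corrections to Eq.~(\ref{soft}) are $O(\gamma^2)$ in $Z_s$ and $o(\gamma^2)$ in $m_s^*$. In $\Sigma^{pp}$ there is no loop, and each side carries a factor $f$ of Appendix A. Its slow part depends on $\lambda l$ only at relative order $(Kl)^{-2}$. The contribution is $O(\gamma^3)$, up to logarithms.

\emph{Collinear triangles} (for example $n_1=n_2=-n_3\ne0$). The phase is stationary when the middle vertex lies within $b\sim\sqrt{l/K}$ of the line. This costs a factor $(Kl)^{-1/2}$. On the line $L=1$, and the part of $L^2-1$ that survives reflection is even in $b$, hence $O(b^2/l^2)=O(1/Kl)$. The contribution is $O(\gamma^{5/2})$.

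\emph{Short side $l_1$ or $l_2$.} When this side is of order $1/K$, the surviving part of $L^2-1$ is $O(\gamma^2)$. We may set $L=1$. The short bubble then acts as a constant in each non-oscillating term, up to a logarithm in the Cooper channel, and Eq.~(\ref{S3}) reduces to the structure (\ref{S2}). By Appendix A, its nonanalytic terms in $Z_s$ and $m_s^*$ begin at $\gamma^3$.

\emph{Short side $l_3$.} The external integration now extends over $1/K$ instead of $1/\lambda$, which costs a factor $\gamma$. Since $L\to1$, a dependence on $\lambda$ costs at least one more. The contribution is $O(\gamma^3)$.

Finally, the Taylor part begins at $\lambda^3$ by Sec.~III\,A. This establishes the remainders in Eqs.~(\ref{Z}) and (\ref{m}).

\section{Integrals over triangles}

Let $2\beta_k$ be the angle opposite to $l_k$, and define
\[
t_k=\tan\beta_k,\qquad S=\prod_k\sin\beta_k,\qquad R=t_1t_2t_3 .
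\]
Write $l_k=h(1-x_k)$ with $h=P/2$. Then $x_1+x_2+x_3=1$, $x_k=R/t_k$, $A=h^2R$, and
\begin{equation}
\frac{d^3l}{A}=\frac{4R}{S}\,dh\,d\beta_1d\beta_2,\qquad \beta_1+\beta_2+\beta_3=\frac\pi2 .
\end{equation}
Multiplying the three coplanar rotations gives $\cos\Theta=\prod_k\cos\varphi_k+\sum_k\cos2\beta_k\cos\varphi_k\sin\varphi_i\sin\varphi_j$, where $i,j,k$ are distinct. With $x_0=-1$, this becomes
\begin{equation}
\cos\Theta=S\sum_{k=0}^3\frac{\cos(2\lambda hx_k)}{x_k}.
\end{equation}
For small triangles it gives $\Theta\simeq2\lambda^2A$, the flux of the gauge field.

In $Y$ we replace $\partial_{\varphi_3}$ by $\frac13\sum_j\partial_{\varphi_j}$. The sum $\sum_j\partial_{\varphi_j}$ takes the phase $2\lambda hx_k$ to $\nu_k$, with $\nu_0=-3$ and $\nu_{1,2,3}=1$. The $h$ integrals then follow from Eq.~(\ref{fp}):
\begin{equation}
N=\pi\lambda\int d^2\beta\,RS\,T_N,\qquad
Y=-\frac\pi3\lambda^2\int d^2\beta\,RS\,T_Y,\qquad
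X=-\frac\pi6\lambda^3\int d^2\beta\,RS\,T_X .
\end{equation}
Let $x_\pm=x_k\pm x_j$, and use $\sum_{1\le i<j\le3}x_ix_j=R\sum_kt_k$ and $x_1x_2x_3=R^2$. The double sums are
\begin{align}
T_N&=\sum_{j,k=0}^3\frac{|x_+|+|x_-|}{2x_jx_k}=1+\frac1R\Big[\sum_kt_k+\sum_{i<j}|t_i-t_j|\Big],\notag\\
T_Y&=\sum_{j,k=0}^3\nu_k\frac{x_+|x_+|+x_-|x_-|}{2x_jx_k}=6-\frac2R\sum_kt_k,\notag\\
T_X&=\sum_{j,k=0}^3\frac{|x_+|^3+|x_-|^3}{2x_jx_k}=3-2\sum_kt_k^2-\frac1R\Big[\sum_kt_k-\sum_kt_k^2|t_i-t_j|^3\Big].
\end{align}
Therefore
\begin{equation}\label{comb}
N=\pi\lambda(3I_1+3I_2+I_3),\qquad Y=2\pi\lambda^2(I_1-I_3),\qquad X=\frac\pi2\lambda^3(I_1-I_3+2I_4-I_5),
\end{equation}
where $I_1,\dots,I_5$ are the integrals over $d^2\beta$ of $St_3$, $S|t_1-t_2|$, $SR$, $SRt_3^2$ and $St_3^2|t_1-t_2|^3$.

Put $\beta_{1,2}=(\psi\pm\vartheta)/2$, $a=\cos\psi$ and $b=\sin\psi$. Then
\[
S=\frac a2(\cos\vartheta-a),\qquad t_3=\frac ab,\qquad t_1t_2=\frac{\cos\vartheta-a}{\cos\vartheta+a},\qquad t_1-t_2=\frac{2\sin\vartheta}{\cos\vartheta+a}.
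\]
The measure is $\int_0^{\pi/2}d\psi\int_0^\psi d\vartheta$, and the $\vartheta$ integrals are elementary. With $\ell=\ln\frac{1+a}{2a}$ and $B=b-3a\psi-\frac{4a^2}{b}\ln a$,
\begin{align}
I_1&=\frac12\int d\psi\,\frac{a^2}{b}(b-a\psi)=\frac{3\pi}{16}-\frac\pi4\ln2,\notag\\
I_2&=\int d\psi\,a(1-a-2a\ell)=\frac\pi4+\frac\pi2\ln2-2\,\mathcal C,\notag\\
I_3&=\frac12\int d\psi\,\frac{a^2}{b}B=\frac{25\pi}{16}-\frac{9\pi}{4}\ln2,\notag\\
I_4&=\frac12\int d\psi\,\frac{a^4}{b^3}B=4\pi\ln2-\frac{133\pi}{48},\notag\\
I_5&=\int d\psi\Big[\frac{16a^4}{b^2}\ell+\frac{a^2(1-6a-11a^2)}{(1+a)^2}\Big]=\frac{136}{3}-\frac{35\pi}{4}+12\pi\ln2-48\,\mathcal C .
\end{align}
The last step in each line uses integration by parts, together with
\[
\int_0^{\pi/2}\psi\cot\psi\,d\psi=-\int_0^{\pi/2}\ln a\,d\psi=\frac\pi2\ln2,\qquad
\int_0^{\pi/2}\ell\,d\psi=2\,\mathcal C-\frac\pi2\ln2 .
\]
Substitution in Eq.~(\ref{comb}) gives Eqs.~(\ref{N})--(\ref{X}).

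\end{document}
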